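\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{times,amsmath,amssymb}

\newenvironment{result}[1]{\par\medskip\noindent{\sc #1.}\ \it}{\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\sc Remark.}\ }{\par\medskip}
\newcommand{\proof}{\noindent{\sc Proof.~}}
\newcommand{\eop}{\hfill$\square$\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\Ug}{\mathsf{U}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\im}{\mathrm{im}\,}

\title{Homology and Robustness\\ of Level Sets in Higher Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a piecewise linear map to $\R^n$, we study its well groups, which consist
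of the homology classes carried by the zero set of every nearby map.
For every $n$, every positive degree, and every coefficient field, we find the
exact range of dimensions in which the well group is the image of a cap product.
In addition, we determine for which $n$, degree, and field the well group is
computable, using the recent negative solution of Hilbert's tenth problem over
$\Q$ for the impossibility results.
Over a finite field and in degree at least two, it is always computable,
even if the origin is replaced by an arbitrary polyhedron.
\end{abstract}

\section{Introduction}
\label{sec1}

A level set extracted from measured data is only as reliable as the measurements,
and \emph{well groups} \cite{EMP} single out the part of its homology that can be trusted.
For a map $f$ to $\R^n$ and a radius $r$, the well group $\Ug_k$ consists of the
$k$-dimensional classes of $\X = \{|f| \leq r\}$ that are carried by the zero set of
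every map within distance $r$ of $f$.
This definition raises a structural and an algorithmic question.
Bendich, Edelsbrunner, Morozov, and Patel \cite{BEMP} answer both for $n=1$.
Their Point and Interval Formulas express the well group as the intersection of two images,
which they read from a persistence diagram.
They leave targets of higher dimension as an open problem.

On the structural side, Franek and Kr\v{c}\'al \cite{FK16}, following an idea of Patel,
show that $\Ug_k$ contains the image of the cap product with the primary obstruction of $f$.
They prove equality for $k = \dim \X - n \geq 1$ if $\X$ is a smooth orientable manifold
of dimension at most $2n-3$, bounded by $\{|f|=r\}$.
They exhibit no gap in positive degree, although they indicate that one exists for $k=1$.
For $n \geq 2$ and $k \geq 1$,
\begin{enumerate}
\item[I.] we determine, for each field, the largest $c$ such that the two groups agree
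  whenever $\dim \X \leq c$; we always have $c \geq n+2k-2$, with equality over $\F_2$, and
\item[II.] we prove that they agree over the integers if $\dim \X \leq n+2k-2$.
  In particular, $\Ug_k$ vanishes in this range if the primary obstruction does,
  which solves the problem posed in \cite[Section 1.2]{FK16}.
\end{enumerate}
On the algorithmic side, the cases understood beyond $n=1$ are the above manifolds,
domains of dimension $n$ \cite{CPS}, and degree zero \cite{FK15,Vok}.
Without any restriction on the domain,
\begin{enumerate}
\item[III.] we compute, over a finite field and for all $n$ and all $k \geq 2$,
  the well group of the preimage of any compact polyhedron in $\R^n$, and
\item[IV.] we decide for every $n$, $k$, and field whether the well group
  of the zero set is computable.
\end{enumerate}
The answer in IV is given in Table \ref{tab}.
Its negative entries in positive degree come from a reduction of Hilbert's tenth problem
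over $\Q$. The reduction is unconditional, and the unsolvability of that problem is the
main theorem of the recent preprint \cite{OAI}. Nothing else here depends on that preprint.

\begin{table}[hbt]
\centering
\begin{tabular}{l|cccc}
characteristic & $k=0$ & $k=1$ & $k \geq 2$ even & $k \geq 3$ odd \\ \hline
$0$       & $n$ even & never   & $n$ even & never  \\
$2$       & $n$ even & $n$ odd & always   & always \\
odd prime & $n$ even & never   & always   & always
\end{tabular}
\caption{The values of $n \geq 2$ for which $\Ug_k$ is computable.
The column $k=0$ is due to \cite{FK15,Vok}.}
\label{tab}
\end{table}

\paragraph{Outline.}
Section \ref{sec2} fixes the definitions and lists the results we quote.
Section \ref{sec3} turns robustness into a lifting problem and proves I and II.
Section \ref{sec4} contains the algorithms and the reduction, which prove III and IV.
Section \ref{sec5} names the questions that remain.

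\section{Background}
\label{sec2}

We need material on well groups, on homotopy groups, and on algorithms,
which we collect in this order.

\subsection{Perturbations}

\paragraph{Well groups.}
Let $\K$ be a finite simplicial complex and $f \colon \K \to \R^n$ a map that is
linear on each simplex and rational at each vertex.
We write $|\cdot|$ for the maximum norm, $D$ for its unit ball, and $S = \partial D$.
Let $P \subseteq \R^n$ be a compact polyhedron with rational vertices and $r>0$ a rational radius.
After scaling, we assume $r=1$.
A \emph{perturbation} is any continuous $h \colon \K \to \R^n$ with $|h-f| \leq 1$.
The preimage $h^{-1}(P)$ lies in $\X = f^{-1}(P+D)$, and by Tietze's theorem it suffices
to specify $h$ on $\X$. The \emph{well group} is
\[
  \Ug_k = \bigcap_h \im \big( \Hg_k(h^{-1}(P)) \to \Hg_k(\X) \big).
\]
Since $h^{-1}(P)$ can be a wild compact set, we use \v{C}ech homology;
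see \cite{FK16} for why singular homology is unsuitable.
Unless stated otherwise, the coefficients form a field of characteristic $p \geq 0$.
Inverse sequences of finite-dimensional vector spaces satisfy the Mittag-Leffler condition,
so the image of $\Hg_k(h^{-1}(P))$ equals the image of $\Hg_k(N)$
for every sufficiently small polyhedral neighborhood $N$ of $h^{-1}(P)$ in $\X$.
It follows that $\Ug_k$ commutes with extension of scalars.
We therefore work over the prime field, $G = \F_p$ or $G = \Q$,
and to \emph{compute} $\Ug_k$ means to find a basis over $G$.

Call $x \in \Hg^k(\X;G)$ \emph{fragile} if it vanishes on a neighborhood of $h^{-1}(P)$
for some perturbation $h$. This makes sense for every abelian group $G$.
Over a field, the description by neighborhoods gives
\begin{equation}
  \Ug_k = \{ \alpha \in \Hg_k(\X) \mid \langle x, \alpha \rangle = 0
          \mbox{ for all fragile } x \} .
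  \label{eq:dual}
\end{equation}
Multiples of fragile classes are fragile. We make no such claim for sums.

\paragraph{The cap product.}
Except in the paragraph on interlevel sets, we take $P = \{0\}$.
Then $\X = f^{-1}(D)$, and we set $\A = f^{-1}(S)$.
The \emph{primary obstruction}, $o \in \Hg^n(\X,\A;\Z)$,
is the pullback of the generator of $\Hg^n(D,S;\Z)$.
Since $\langle x, o \frown \alpha \rangle = \pm \langle o \smile x, \alpha \rangle$,
\begin{equation}
  x \mbox{ annihilates } o \frown \Hg_{n+k}(\X,\A) \quad\mbox{iff}\quad o \smile x = 0 .
  \label{eq:cap}
\end{equation}
For $n=1$, the space $\A$ consists of a top and a bottom level set, and capping with $o$
sends a relative cycle, up to sign, to the top part of its boundary.
The Point Formula of \cite{BEMP} states that $\Ug_k$ is the intersection of the images of
these two level sets, that is, $\Ug_k = o \frown \Hg_{k+1}(\X,\A)$.
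Its proof applies in our setting because \v{C}ech homology over a field has exact
Mayer-Vietoris sequences for compact spaces.

To build examples, we note that every compact polyhedral pair $(\X,\A)$ with a rational
piecewise linear map $\A \to S$ comes from some $f$.
Indeed, triangulate so that the map is linear on simplices and $\A$ is a full subcomplex,
and send all other vertices to $0$.

\subsection{Homotopy}

Besides obstruction theory and the theorems of Hurewicz and Serre,
we use four classical facts; see \cite{Gan} for the second and \cite{Whi} for the others.
Brackets denote Whitehead products.
\begin{enumerate}
\item[(H1)] If $Z$ is $(k-1)$-connected, with $k \geq 2$, then the suspension
  $\pi_i(Z) \to \pi_{i+1}(\Sigma Z)$ is onto for $i \leq 2k-1$.
  It maps Whitehead products to zero.
\item[(H2)] The homotopy fiber of the evaluation map $\Sigma \Omega B \to B$
  is the join $\Omega B * \Omega B$.
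\item[(H3)] For connected $Z$, the homology of $\Omega \Sigma Z$ over a field is the
  tensor algebra on the reduced homology of $Z$.
  Let $\bar a$ be the Hurewicz image of the adjoint of $a$.
  For $a,b \in \pi_d(\Sigma Z)$, we have
  $\overline{[a,b]} = \pm (\bar a \otimes \bar b + (-1)^d\, \bar b \otimes \bar a)$,
  with a sign that depends only on $d$.
\item[(H4)] If $k,d \geq 2$ and $\sigma, z$ are the inclusions of the two spheres
  in $S^k \vee S^d$, then $[z,[\sigma,z]]$ has infinite order.
\end{enumerate}
For Postnikov towers with local coefficients and for Kan complexes, we refer to \cite{GJ}.

\subsection{Algorithms}

We quote the following results on computability.
\begin{enumerate}
\item[(A1)] The homotopy groups of a finite simply connected complex are computable \cite{Bro},
  and it is decidable whether two simplicial maps from a finite complex to it are
  homotopic \cite{FV}.
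\item[(A2)] Whether every perturbation of $f$ has a zero is decidable if $n=1$ or $n$ is even,
  and undecidable for each odd $n \geq 3$ \cite{FK15,Vok}.
\item[(A3)] No algorithm decides whether a polynomial with integer coefficients,
  in any number of variables, has a rational zero \cite[Theorem 1.1]{OAI}.
\end{enumerate}

\section{Homotopy of Robustness}
\label{sec3}

In this section, we characterize the fragile classes by maps to a single test space,
and we derive the formula for the well group from the homotopy groups of that space.
We assume $n \geq 2$ and $k \geq 1$, and we write
\[
  d = n+k-1 .
\]
The formulas hold for any norm and any continuous $f$ for which $(\X,\A)$ can be
finitely triangulated.

\paragraph{Compressing a class.}
Let $G$ be an abelian group and $B = K(G,k)$ an Eilenberg-MacLane complex,
with base point $*$ and fundamental class $\iota$. The \emph{test space} is
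\[
  Y = (S \times B) \cup (D \times \{*\}) \subseteq D \times B .
\]
We write $\pr \colon Y \to B$ for the projection and abbreviate $\pr^*\iota$ to $\iota$.
The next lemma combines the correspondence between perturbations and extensions
in \cite{FK15,FK16} with the device that turns open covers into lifts
in the theory of the \v{S}varc genus \cite{Sva}.

\begin{result}{Compression Lemma}
Let $\xi \colon \X \to B$ represent $x \in \Hg^k(\X;G)$.
Then $x$ is fragile iff there is a map $g = (e,\xi') \colon \X \to Y$ with $e = f$ on $\A$
and $g^*\iota = x$.
In this case, $\xi'$ can be chosen homotopic to $\xi$ relative to $\A$.
\end{result}
\proof
Suppose $x$ vanishes on an open set $O \supseteq h^{-1}(0)$.
By compactness, there is $0<\theta<1$ such that the zeros of $f + \theta(h-f)$ lie in $O$.
Choose $\lambda \colon \X \to [0,1]$ equal to $0$ on $\A$ and to $1$ where $|f| \leq \theta$.
The map $e_0 = f + \lambda\theta(h-f)$ agrees with $f$ on $\A$.
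It has no zeros where $|f| > \theta$, so all its zeros lie in $O - \A$.
Let $N \subseteq O - \A$ be a closed polyhedral neighborhood of these zeros.
Since $x$ vanishes on $N$, homotopy extension deforms $\xi$, relative to $\A$,
into a map $\xi'$ with $\xi'(N) \subseteq \{*\}$.
Choose $0 < \eta \leq 1$ with $|e_0| \geq \eta$ outside $N$, and set
$e = e_0 / \max\{|e_0|,\eta\}$.
Then $|e|=1$ outside $N$, so $(e,\xi')$ maps to $Y$.

Conversely, let $g$ be given. The map $\xi'$ is constant on $\{|e|<1\}$,
so $x$ vanishes on a neighborhood of $e^{-1}(0)$.
The compact set $\{|f-e| \geq 1\}$ misses $\A$, so on it we have $|f| \leq 1-\varepsilon$
for some $0<\varepsilon<1$, and hence $|f - \varepsilon e| \leq 1$.
Elsewhere, $|f - \varepsilon e| \leq (1-\varepsilon)|f| + \varepsilon|f-e| \leq 1$.
Thus $\varepsilon e$ is a perturbation with zero set $e^{-1}(0)$.
\eop

\paragraph{The test space.}
Collapsing the ball gives $Y \simeq (S \times B)/(S \times \{*\})$.
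Since $S \times \{*\}$ is a retract of $S \times B$, the restriction
$\Hg^*(Y) \to \Hg^*(S \times B)$ is injective.
Let $u$ generate $\Hg^{n-1}(S;\Z)$, and let $\omega \in \Hg^d(Y;G)$ be the class
that restricts to $u \times \iota$.
It is the pullback of the fundamental class of the $(d-1)$-connected quotient $S \wedge B$.

Pulling back the path fibration of $B$ to the two pieces of $Y$, we see that
the homotopy fiber of $\pr$ is
\[
  W = S * \Omega B \simeq \Sigma^n K(G,k-1) ,
\]
which is $(d-1)$-connected.
For $k=1$, it is the join of $S$ with the discrete set $G$.
It is then homotopy equivalent to the universal cover of $Y$, and $\pi_1(Y) = G$ acts
by translation on the second factor.
For $k \geq 2$, the space $Y$ is simply connected, and the section $b \mapsto (v,b)$,
with $v \in S$ fixed, gives $\pi_i(Y) = \pi_i(B) \oplus \pi_i(W)$.

What matters is the first nonzero homotopy group of $W$ above degree $d$.
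For a prime field $G$ of characteristic $p$, we define the \emph{critical dimension} as
\begin{equation}
  c = \left\{ \begin{array}{ll}
    n+2k-2  & \mbox{if $k$ is odd or $p=2$,} \\
    n+2k-1  & \mbox{if $k$ is even and $p$ is an odd prime,} \\
    2n+2k-3 & \mbox{if $k$ is even, $p=0$, and $n$ is odd,} \\
    \infty  & \mbox{if $k$ is even, $p=0$, and $n$ is even.}
  \end{array} \right.
  \label{eq:crit}
\end{equation}
For any other abelian group, we set $c = n+2k-2$.

\begin{result}{Gap Lemma}
For $k \geq 2$, the map $q = (\pr,\omega) \colon Y \to B \times K(G,d)$ is $c$-connected.
\end{result}
\proof
Regard $B$ as the subspace $\{v\} \times B$ of $Y$, so that $Y/B \simeq S \wedge B$.
The relative Hurewicz theorem gives $\pi_d(W) = \pi_d(Y,B) = \Hg_d(S \wedge B;\Z) = G$,
and $\omega$ induces this isomorphism.
Hence $q$ is an isomorphism on $\pi_i$ for $i \leq d$ and onto for all $i$.
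It remains to show that $\pi_i(W)=0$ for $d<i<c$.

Write $Z = \Omega B$. By (H2), $\pi_i(\Sigma Z) = \pi_i(Z*Z)$ for $i>k$.
This group is zero for $k < i \leq 2k-2$ and $G \otimes G$ for $i = 2k-1$.
By (H1), $\pi_i(\Sigma Z)$ maps onto $\pi_{i+n-1}(W)$ for $i \leq 2k-1$.
So $\pi_i(W) = 0$ for $d<i<n+2k-2$, whatever the group $G$.

If $k$ is even and $G=\F_p$ with $p$ odd, let $a$ generate $\pi_k(\Sigma Z)$.
By (H3), $\overline{[a,a]} = \pm 2\, \bar a \otimes \bar a \neq 0$ over $\F_p$,
so $[a,a]$ generates $\pi_{2k-1}(\Sigma Z) = \F_p$.
Since $n \geq 2$, we suspend at least once, which kills $[a,a]$. Hence $\pi_{n+2k-2}(W)=0$.

If $k$ is even and $G = \Q$, then the reduced integer homology of $Z$ is a single $\Q$
in degree $k-1$, so $W$ is a rational $d$-sphere.
For even $n$, the number $d$ is odd and $W$ has no homotopy above degree $d$.
For odd $n$, its only further homotopy group is in degree $2d-1=c$.
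\eop

\paragraph{The well group of a level set.}
We can now extend the Point Formula to vector-valued maps.

\begin{result}{Cap Formula}
Over any field, $\Ug_k = o \frown \Hg_{n+k}(\X,\A)$ whenever $\dim \X \leq c$.
\end{result}
\proof
By (\ref{eq:dual}) and (\ref{eq:cap}), it suffices to show that $x$ is fragile
iff $o \smile x = 0$.
Up to sign, $o \smile x$ is the coboundary of
\[
  y_\A = f^*u \smile x|_\A = (f,\xi)^*\omega \in \Hg^d(\A;G),
\]
so it vanishes iff $y_\A$ extends to $\X$.
If $x$ is fragile, then the Compression Lemma provides the extension $g^*\omega$.

Conversely, suppose $y_\A$ extends, and first let $k \geq 2$.
Then the map $q \circ (f,\xi)$ on $\A$ extends to a map $\X \to B \times K(G,d)$
with first component $\xi$.
Since $q$ is $c$-connected and $\dim \X \leq c$, this map lifts, up to homotopy relative to $\A$,
to a map $g \colon \X \to Y$ that equals $(f,\xi)$ on $\A$.
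We have $g^*\iota = x$, so $x$ is fragile.
For $k=1$, we have $c=n$ and $\pr$ is $n$-connected, so $\xi$ itself lifts in the same way.
\eop

The proof also applies in the setting of \cite{FK16}, where the coefficients are integers
and the well group may be taken relative to a subcomplex $E \subseteq \X$.
It is then the intersection of the images of
$\Hg_k(h^{-1}(0), h^{-1}(0) \cap E)$ in $\Hg_k(\X,E)$.

\begin{result}{Integer Cap Formula}
If $\dim \X \leq n+2k-2$, then the integer well group relative to $E$ is
$o \frown \Hg_{n+k}(\X, \A \cup E;\Z)$.
\end{result}
\proof
The well group contains this image by \cite{FK16}.
Let $\alpha \in \Hg_k(\X,E;\Z)$ lie outside the image, and take $G = \Q/\Z$.
Cohomology with coefficients in $G$ is the character group of integer homology.
There is therefore a class $x \in \Hg^k(\X,E;G)$ with $\langle x,\alpha \rangle \neq 0$
that annihilates the image, which means $o \smile x = 0$.
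Represent $x$ by $\xi$ with $\xi(E) \subseteq \{*\}$.
Then $(f,\xi)$ maps $(\X,\A \cup E)$ to $(D \times B, Y) = (D,S) \times (B,*)$,
and it pulls $\delta\omega = \delta u \times \iota$ back to $\pm\, o \smile x = 0$.
So $(f,\xi)^*\omega$ extends from $\A \cup E$ to $\X$.
Lifting as before, but relative to $\A \cup E$, we get $(e,\xi') \colon \X \to Y$.
Here $\xi'$ represents $x$ and sends $E$ and $\{|e|<1\}$ to $*$,
so $x$ annihilates all classes carried by $e^{-1}(0)$.
This is the zero set of a perturbation, so $\alpha$ is not in the well group.
\eop

Taking $o=0$ gives the vanishing asked for in \cite{FK16}.
Taking $k = \dim\X - n \geq 2$ removes both the manifold hypothesis and the bound
$\dim \X \leq 2n-3$ from the equality proved there.

\paragraph{Going one dimension higher.}
All our examples start from
\begin{equation}
  \A = S \times S^k, \qquad \X_0 = \A \cup (D \times \{*\}),
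  \label{eq:basic}
\end{equation}
with $f$ on $\A$ the projection to $S$.
The top cell of $\A$ is attached by the Whitehead product of the two factors,
which is trivial once $S$ bounds a ball. Hence $\X_0 \simeq S^k \vee S^d$.
We write $\sigma \in \pi_k(\X_0)$ and $z_0 \in \pi_d(\X_0)$ for the two spheres,
choosing $\sigma$ to be the second factor of $\A$ and $z_0$ homologous to
the fundamental class of $\A$.

\begin{result}{Sharpness Theorem}
For every field, $n \geq 2$, and $k \geq 1$ with $c < \infty$, there is a map with
$\dim \X = c+1$ for which $o \frown \Hg_{n+k}(\X,\A) = 0$ but $\Ug_k \neq 0$.
\end{result}
\proof
Corresponding to the first three lines of (\ref{eq:crit}), let $T$ be
\[
  S^k \times S^d, \qquad S^k \times (S^d \cup_p e^{d+1}), \qquad
  S^k \vee (S^d \cup_{[z_0,z_0]} e^{2d}).
\]
Let $\X$ be a triangulated mapping cylinder of
$\A \to \X_0 \simeq S^k \vee S^d \subseteq T$. Its dimension is $c+1$.
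The groups $\Hg^k(\X;G)$ and $\Hg^d(\X;G)$ have rank one,
the second restricts isomorphically to $\A$,
and we choose generators $x$ and $y$ with $y|_\A = f^*u \smile x|_\A$.
Then $o \smile x = 0$, so the image of the cap product is zero.

If $\Ug_k=0$, then $x$ is fragile, and the Compression Lemma gives $g$ with
$g^*\iota = x$ and $g^*\omega = y$.
Every relation between $\iota$ and $\omega$ then holds between $x$ and $y$.
We verify relations in $Y$ by restricting to $S \times B$, where $\omega = u \times \iota$.
\begin{description}
\item[\sc Case 1.] If $p=2$, then $\iota\omega = \mathrm{Sq}^k \omega$.
  If $p \neq 2$ and $k$ is odd, then $\iota^2=0$ and so $\iota\omega=0$.
  But in $T$ we have $xy \neq 0$, and $\mathrm{Sq}^k y = 0$ when $p=2$.
\item[\sc Case 2.] The Bockstein satisfies $\iota \cdot \beta\omega = \pm\, \omega \cdot \beta\iota$.
  But $\beta x = 0$ and $x \cdot \beta y \neq 0$.
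\item[\sc Case 3.] We have $\omega^2=0$.
  But $y^2 \neq 0$, because $d$ is even and $[z_0,z_0]$ has Hopf invariant $\pm 2$.
\end{description}
Each case gives a contradiction.
\eop

\section{Computation of Robustness}
\label{sec4}

Above the critical dimension, the cap product no longer determines the well group.
In this section, we give two algorithms that work in every dimension,
and we show that in the cases still left over, the well group encodes Diophantine equations.

\paragraph{The well group of an interlevel set.}
For this paragraph, let $n \geq 1$, let $k \geq 2$, and let $P$ be any compact rational polyhedron.
Define
\[
  C = \X \times D, \qquad C_0 = \{ (t,v) \in C \mid f(t)+v \in P \} .
\]
Perturbations correspond to sections $s$ of the projection $\rho \colon C \to \X$,
with $h^{-1}(P) = s^{-1}(C_0)$.
We triangulate $C$ and $\X$ so that $\rho$ is simplicial and $C_0$ is a full subcomplex \cite{RS}.
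This can be done effectively because all data are rational.
Let $F$ be the subcomplex of simplices disjoint from $C_0$.
There is a deformation retraction of $C - C_0$ to $F$ that moves each point
inside the smallest simplex containing it.
For a closed simplex $\tau$ of $\X$, we write $C_\tau$ and $F_\tau$ for the parts of $C$ and $F$
over $\tau$, and we define a local test space,
\[
  Y_\tau = (F_\tau \times B) \cup (C_\tau \times \{*\}) .
\]
A map $g \colon \X \to C \times B$ is \emph{carried} if $g(\tau) \subseteq Y_\tau$ for all $\tau$.
We use the same word for homotopies and for maps defined on subcomplexes.

\begin{result}{Carrier Lemma}
The fragile classes in $\Hg^k(\X;G)$ are exactly the classes $g^*\iota$ of the carried maps $g$.
\end{result}
\proof
Suppose $x$ vanishes on a closed polyhedral neighborhood $N$ of $s^{-1}(C_0)$, for a section $s$.
Represent $x$ by $\xi$ with $\xi(N) \subseteq \{*\}$.
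Choose $\theta \colon \X \to [0,1]$ equal to $0$ near $s^{-1}(C_0)$ and to $1$ outside $N$,
and let $s'(t)$ be the result of applying the deformation retraction to $s(t)$
for time $\theta(t)$. Then $(s',\xi)$ is carried.

Conversely, let $g = (s,\xi)$ be carried, and write $s(t) = (\rho s(t), v(t))$.
The class $g^*\iota$ vanishes on the open set $O = s^{-1}(C-F)$.
We turn $s$ into a section in two steps. First, set
\[
  s_\varepsilon(t) = \big( (1-\varepsilon)\rho s(t) + \varepsilon t,\; v(t) \big).
\]
Since $F$ and $C_0$ are disjoint and compact, we have $s_\varepsilon^{-1}(C_0) \subseteq O$
for small $\varepsilon>0$.
Moreover, $\rho s_\varepsilon(t)$ lies in the same open simplex as $t$.
Second, let $\lambda_a$, $\mu_b$, $\nu_b$ be the barycentric coordinates of
$s_\varepsilon(t)$, $t$, $\rho s_\varepsilon(t)$, where $a$ and $b$ range over the vertices
of $C$ and $\X$.
Thus $\nu_b = \sum_{\rho a = b} \lambda_a$, and $\nu_b>0$ iff $\mu_b>0$.
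Define $s'(t)$ by the coordinates
\[
  \lambda_a' = \lambda_a \, \mu_{\rho a} / \nu_{\rho a},
\]
read as $0$ if $\nu_{\rho a} = 0$.
They are continuous in $t$ because $0 \leq \lambda'_a \leq \mu_{\rho a}$.
By construction, $s'$ is a section, and $s'(t)$ lies in the same open simplex as $s_\varepsilon(t)$.
Hence $s'^{-1}(C_0) \subseteq O$, and $g^*\iota$ is fragile.
\eop

Over a finite field, this leaves a finite search of the kind introduced by Brown \cite{Bro}.

\begin{result}{Interlevel Set Theorem}
There is an algorithm that, given $f \colon \K \to \R^n$, $P$, $r$, a prime $p$,
and $k \geq 2$, computes $\Ug_k$ over $\F_p$.
\end{result}
\proof
Since $C_\tau = \tau \times D$ is contractible,
$Y_\tau$ is homotopy equivalent to $(F_\tau)_+ \wedge B$, where the plus adds a disjoint base point.
The space $B = K(\F_p,k)$ is simply connected and has finite reduced integer homology groups.
The same is then true of $Y_\tau$, whose homotopy groups are therefore finite.

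Let $m = \max\{\dim \X, k\}$.
We replace $B$ by a triangulation of the $(m+1)$-skeleton of its standard simplicial model,
which is a finite complex.
This affects neither the proof of the Carrier Lemma nor $\pi_i(Y_\tau)$ for $i \leq m$.
Using (A1), we compute the orders of these groups, and we enumerate simplicial maps from
subdivided spheres until we have a representative of each element.

We now add the simplices of $\X$ in order of dimension.
We maintain a finite list of rational piecewise linear carried maps on the current subcomplex
that meets every carried homotopy class.
To add an $i$-simplex $\tau$, we use (A1) to test each map on the list for whether its
restriction to $\partial\tau$ extends over $\tau$ inside $Y_\tau$.
If not, we discard the map.
If so, we find one extension by enumeration, and we list its modifications by all elements
of $\pi_i(Y_\tau)$. These represent all extensions up to homotopy relative to $\partial\tau$.
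The new list again meets every class, because a carried homotopy on the old subcomplex
extends over $\tau$ inside $Y_\tau$.
At the end, the classes $g^*\iota$ of the listed maps are exactly the fragile classes,
and (\ref{eq:dual}) gives $\Ug_k$.
\eop

\paragraph{Loops modulo two.}
We return to $P = \{0\}$ and consider $k=1$, $G=\F_2$, and odd $n \geq 3$.
Here $\pi_1(Y) = \F_2$ and $W = S^n$, so $\pi_n(Y) = \Z$ is the only infinite homotopy group.
Vok\v{r}\'inek \cite{Vok} decides the extension problem for odd spheres and sketches
an equivariant version, which is what we need.
We give a complete proof along different lines, borrowing from profinite completion \cite{Sul}
and from McKinsey's algorithm for residually finite structures \cite{McK}.
Call a connected space \emph{$\pi$-finite} if each of its homotopy groups is finite.

\begin{result}{Finite Witness Lemma}
Let $Y$ be as above, $(\X,\A')$ a finite simplicial pair, and $\gamma \colon \A' \to Y$
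a map that does not extend to $\X$.
Then there is a map from $Y$ to a $\pi$-finite space whose composition with $\gamma$
does not extend either.
\end{result}
\proof
Let $Y_i$ be the Postnikov stages of $Y$.
Call a map $Y_i \to Q$ \emph{good} if $Q$ is $\pi$-finite and the homotopy fiber is
$K(M,n)$ with $M$ infinite cyclic.
As a fibration, it is classified by a class in $\Hg^{n+1}(Q;M)$, with local coefficients.
Reducing this class modulo $\ell$ gives a factorization $Y_i \to Q_\ell \to Q$,
in which the second map has fiber $K(M/\ell M,n)$ and the first has fiber $K(\ell M,n)$.
In particular, $Y_i \to Q_\ell$ is good. All these spaces have the same fundamental group.
Ordering the integers $\ell$ by divisibility, we claim that
\begin{equation}
  \varinjlim \Hg^*(Q_\ell;\Pi) = \Hg^*(Y_i;\Pi)
  \label{eq:limit}
\end{equation}
for every finite module $\Pi$ over that group.
For $j>0$, the direct limit of the finite group $\Hg_j(K(\Z,n);\mathrm{Hom}(\Pi,\Q/\Z))$
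under the maps induced by multiplication on $\Z$ is a homology group of $K(\Q,n)$
with finite coefficients, and therefore zero.
So one of these maps is zero.
Dually, $\Hg^j(K(\ell M,n);\Pi) \to \Hg^j(K(\ell' M,n);\Pi)$ is zero for a suitable multiple
$\ell'$ of $\ell$.
The direct limit of the Serre spectral sequences of the maps $Y_i \to Q_\ell$ is thus
concentrated in the bottom row, which proves (\ref{eq:limit}).

Next we show that every $Y_i$ with $i \geq n$ has a good map.
The map $Y_n \to Y_{n-1}$ is good.
Given a good map $Y_i \to Q$, equation (\ref{eq:limit}) shows that the Postnikov invariant in
$\Hg^{i+2}(Y_i;\pi_{i+1}(Y))$ comes from some $Q_\ell$.
There it classifies a fibration $Q' \to Q_\ell$, with $Q'$ again $\pi$-finite,
whose pullback to $Y_i$ is $Y_{i+1}$.
So $Y_{i+1} \to Q'$ has the same fiber as $Y_i \to Q_\ell$ and is good.

Finally, fix $i \geq \max\{n,\dim\X\}$ and a good map $Y_i \to Q$.
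The map $\A' \to Y_i$ does not extend to $\X$.
The map $\A' \to Q$ has finitely many extensions up to homotopy relative to $\A'$.
For each, the only obstruction to lifting it to $Y_i$ relative to $\A'$ is an element
of a finitely generated group $\Hg^{n+1}(\X,\A';M)$, and this element must be nonzero.
Choose $\ell$ so that none of these finitely many elements is divisible by $\ell$.
By the Bockstein sequence, their reductions modulo $\ell$ are nonzero,
and these are the obstructions to lifting to $Q_\ell$.
Hence $\A' \to Q_\ell$ does not extend.
\eop

\begin{result}{Loop Theorem}
For odd $n \geq 3$, the well group $\Ug_1$ over $\F_2$ is computable.
\end{result}
\proof
By (\ref{eq:dual}), it suffices to test each of the finitely many $x \in \Hg^1(\X;\F_2)$
for fragility.
Let $\A'$ be the union of $\A$ and the $1$-skeleton of $\X$.
Extend $f|_\A$ to $e_1 \colon \A' \to S$, let $\xi$ represent $x$,
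and set $\gamma = (e_1,\xi) \colon \A' \to Y$.
Any extension $g$ of $\gamma$ satisfies $g^*\iota = x$, since this holds on the $1$-skeleton,
so it shows that $x$ is fragile.
Conversely, if $x$ is fragile, we get $g$ that equals $\gamma$ on $\A$,
with $\pr \circ g \simeq \xi$ relative to $\A$.
Since $W$ is simply connected, $g|_{\A'}$ is homotopic to $\gamma$, so $\gamma$ extends.

To decide whether $\gamma$ extends, we may replace $B$ by the real projective space
of dimension $\dim\X+2$. This replaces $Y$ by a finite complex $Y' \subseteq Y$.
After subdivision and homotopy, $\gamma \colon \A' \to Y'$ is a map of finite simplicial sets.
We run two searches in parallel.
The first looks for a piecewise linear extension.
The second enumerates the $m$-coskeletal simplicial sets $Q$ with finite $m$-skeleton,
where $m = \dim Y'$, together with the simplicial maps $Y' \to Q$.
It stops if $Q$ is a Kan complex and $\A' \to Q$ has no simplicial extension to $\X$.
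Both conditions are finite checks, since horns of dimension above $m+1$ fill automatically.

If the second search stops, then $\gamma$ does not extend, because for a Kan complex
continuous and simplicial extendability agree.
If $\gamma$ does not extend, take the $\pi$-finite space of the Finite Witness Lemma.
Its minimal Kan model has finitely many simplices in each dimension,
and the map from $Y'$ to this model is homotopic to a simplicial one.
The $m$-coskeleton of the model is a Kan complex that receives the same simplicial maps
from $\X$ and $Y'$, so the second search stops.
Hence exactly one of the two searches stops.
\eop

\paragraph{Encoding equations.}
We call a triple $(n,k,p)$ with $n \geq 2$ and $k \geq 1$ \emph{hard} if it falls
in one of the following cases:
\begin{description}
\item[\sc Case 1:] $d$ is even, and $p=0$ or $k=1$;
\item[\sc Case 2:] $n$ is odd, $k=1$, and $p \neq 2$;
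\item[\sc Case 3:] $n$ is odd, $k \geq 3$ is odd, and $p=0$.
\end{description}
Note that $d$ is odd in Cases 2 and 3.
Following \v{C}adek et al.\ \cite{CKMVW}, we encode quadratic equations by Whitehead products.
The complication is that we cannot prescribe the map to $Y$ on any of the $d$-spheres we use.
We can only force one of them to be essential, which is why rational
rather than integer solutions appear.

\begin{result}{Reduction Theorem}
Fix a hard triple. From a polynomial $R$ with integer coefficients, one can construct a map
$f \colon \X \to \R^n$, with $\dim \X \leq 2d+k-1$, such that $\Ug_k = 0$
iff $R$ has a rational zero.
\end{result}
\proof
Consider the two polynomial equations
\[
  w^{\deg R} R(x_1/w, x_2/w, \ldots) = 0, \qquad w = 1 + y_1^2+y_2^2+y_3^2+y_4^2 .
\]
By the four-square theorem, a rational zero of $R$ gives an integer solution.
Conversely, a rational solution has $w \neq 0$ and gives a rational zero of $R$.
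We make the system quadratic by introducing variables for products,
and we homogenize it with a variable $t_0$.
The result is a list of integer quadratic forms
$\Phi_\ell(t) = \sum_{i,j=0}^s a^\ell_{ij} t_i t_j$.
If $R$ has a rational zero, they have a common integer zero with $t_0=1$.
If they have a common rational zero with $t_0=1$, then $R$ has a rational zero.

Start from $\A \subseteq \X_0$ as in (\ref{eq:basic}), and form the wedge of $\X_0$ with
$d$-spheres $z_1,\ldots,z_s$. We get $\X$ by attaching cells along the classes
\[
  \begin{array}{ll}
    \sum_{i,j} a^\ell_{ij} [z_i,z_j] \mbox{ for all } \ell, & \mbox{if $d$ is even,} \\[1ex]
    \sum_{i,j} a^\ell_{ij} [z_i,[\sigma,z_j]] \mbox{ for all } \ell,
      \mbox{ and } 2[z_0,z_i] \mbox{ for all } i \geq 1, & \mbox{if $d$ is odd.}
  \end{array}
\]
The attaching maps are integer combinations of copies of finitely many fixed maps,
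so simplicial mapping cones give an effective triangulation, up to homotopy equivalence
relative to $\A$; compare \cite{CKMVW}.
The group $\Hg^k(\X;G)$ is spanned by the class $x$ that is $1$ on $\sigma$,
so $\Ug_k=0$ iff $x$ is fragile.
Let $g_0 \colon \X_0 \to Y$ be the restriction of the product of the identity of $D$ with a map
$S^k \to B$ that represents $1 \in G$.

Suppose first that $t$ is a common integer zero with $t_0=1$.
Retract the wedge to $\X_0$ by sending $z_i$ to $t_i z_0$.
The attaching classes go to $\Phi_\ell(t)[z_0,z_0]$ if $d$ is even, and to
$\Phi_\ell(t)[z_0,[\sigma,z_0]]$ and $2t_i[z_0,z_0]$ if $d$ is odd.
All of these vanish, the last by graded commutativity.
So the retraction extends to $\X$, and its composition with $g_0$ shows that $x$ is fragile.

Suppose second that $x$ is fragile.
The Compression Lemma gives $g \colon \X \to Y$ that agrees with $g_0$ on $\A$.
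We identify $\pi_i(Y)$ with $\pi_i(W)$ for $i>k$, and we let $v_i$ be the image of $g_*z_i$ in
$V = \pi_d(W) \otimes \Q$.
Since $z_0$ is homologous to the fundamental class of $\A$, the class $\omega$ evaluates to
$\pm 1$ on $g_*z_0$.
The group $\pi_d(W)$ is the augmentation ideal of $\Z[G]$ if $k=1$, and it is $\Q$ otherwise.
It is thus torsion-free, and we conclude that $v_0 \neq 0$.
By (H3), applied to $W = \Sigma (\Sigma^{n-1} K(G,k-1))$, a linear relation among
Whitehead products $[a,b]$ of elements of $V$ implies the same relation among the tensors
$a \otimes b + (-1)^d\, b \otimes a$ in $V \otimes V$.

In Case 1, we get $\sum_{i,j} a^\ell_{ij} (v_i \otimes v_j + v_j \otimes v_i) = 0$.
Choose a linear map $\lambda \colon V \to \Q$ with $\lambda(v_0)=1$.
Applying $\lambda \otimes \lambda$ shows that the numbers $t_i = \lambda(v_i)$
form a common zero of the $\Phi_\ell$.

In Cases 2 and 3, we get $v_0 \otimes v_i = v_i \otimes v_0$,
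so $v_i = t_i v_0$ with rational $t_i$ and $t_0=1$.
The remaining cells give $\Phi_\ell(t)\,[v_0,[g_*\sigma,v_0]] = 0$ in rational homotopy,
and it suffices to show that this bracket is nonzero.
In Case 2, $V$ is the augmentation ideal of $\Q[G]$, and $[g_*\sigma,v_0] = \pm(v_0' - v_0)$,
where $v_0'$ is the translate of $v_0$ by $\pm 1 \in G$.
The bracket can vanish only if $v_0'$ is a multiple of $v_0$.
For $G=\Q$, this is impossible because $v_0$ has finite nonempty support.
For $G=\F_p$ with $p$ odd, the factor would be a rational $p$-th root of unity, and hence $1$.
Then all coefficients of $v_0$ would be equal, and since they add up to zero,
we would have $v_0=0$.
In Case 3, $B$ is a rational $k$-sphere, so $g_0 \colon S^k \vee S^d \simeq \X_0 \to Y$
is a rational equivalence of simply connected spaces.
It sends $\sigma$ to $g_*\sigma$ and, since $V$ has rank one,
$z_0$ to a nonzero multiple of $v_0$. The bracket is therefore nonzero by (H4).

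In all three cases, we have found a common rational zero with $t_0=1$.
\eop

\paragraph{Collecting the cases.}
It remains to check that the algorithms and the reduction leave nothing out.

\begin{result}{Classification Theorem}
Fix $n \geq 1$, $k \geq 0$, and a field of characteristic $p$.
The well group $\Ug_k$ of the zero set can be computed from $f \colon \K \to \R^n$ and $r$
iff one of the following holds:
\begin{enumerate}
\item[(a)] $n=1$;
\item[(b)] $k=0$ and $n$ is even;
\item[(c)] $k=1$, $p=2$, and $n$ is odd;
\item[(d)] $k \geq 2$ and $p>0$;
\item[(e)] $k \geq 2$, $p=0$, and both $n$ and $k$ are even.
\end{enumerate}
In all other cases, it is undecidable whether $\Ug_k=0$.
\end{result}
\proof
Case (a) is the Point Formula of \cite{BEMP}, so assume $n \geq 2$.
The group $\Ug_0$ is spanned by the components of $\X$ on which every perturbation has a zero.
Since we can perturb independently on different components, (A2) settles $k=0$ in both directions.
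Case (c) is the Loop Theorem, and (d) is the Interlevel Set Theorem.
In case (e), we have $c=\infty$, and the Cap Formula reduces the computation to linear algebra.
The remaining triples with $k \geq 1$ have $p=0$ and $n,k$ not both even,
or $k=1$ and $p$ an odd prime, or $k=1$, $p=2$, and $n$ even.
All of them are hard, so the Reduction Theorem and (A3) apply.
\eop

\begin{remark}
For $n \geq 2$, the list has a uniform description.
The well group is computable iff $W = S^{n-1} * K(G,k-1)$ has the rational homology of a point
or of an odd sphere, where we read $W = S^{n-1}$ for $k=0$.
This parallels the role of rational H-spaces in Manin's work on the extension problem \cite{Man}.
\end{remark}

\section{Discussion}
\label{sec5}

The results of this paper come from one observation: a cohomology class can be removed from
a level set exactly when a certain map can be compressed into the test space.
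The homotopy groups of this space tell us how far the cap product describes the well group,
and its rational homotopy tells us whether any algorithm does.
The choice of field, which plays no role in the formulas for real-valued functions,
turns out to be decisive.
For example, for maps to the plane, $\Ug_3$ is computable over $\F_2$ but not over $\Q$,
while $\Ug_1$ is computable over no field, already for $4$-dimensional domains.

Three questions remain open.
We have no useful bound on the running time above the critical dimension.
We have not classified the computability of integer well groups,
for which our formula covers only $\dim \X \leq n+2k-2$.
Finally, the Interlevel Set Theorem generalizes the closed intervals of \cite{BEMP},
and it would be interesting to extend it to the relative well groups
that correspond to open and half-open ones.

\end{document}
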